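\documentclass[preprint,prd,amsmath,amssymb,nofootinbib,tightenlines,floatfix]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\begin{document}

\title{\Large Fermionic Effective Operators and Higgsstrahlung:\\ All-Order Limits from Dimension-Six Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimension-six operators containing electron and Higgs currents give corrections to $e^+e^-\to HZ$ that grow with energy. Precision data limit these corrections, but the size of the higher-dimension terms is usually assumed. We show that dimension-six data also limit the sum of all those terms, provided that no doubly charged particle couples to a pair of electron or Higgs fields. For tree-level exchange of any number of heavy vectors, fermions and scalars, and at leading order in the electroweak scale, we obtain the exact allowed range of each helicity amplitude. The result holds at every angle and at every energy below the lightest new neutral vector, with no assumption on the size of the couplings. Each of the four excluded multiplets destroys the limit. Using dispersion relations, we extend the result, with larger constants, to heavy states of arbitrary spin.
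\end{abstract}

\maketitle

\section{Introduction}

Higgsstrahlung, $e^+e^-\to HZ$, will be measured precisely at any future $e^+e^-$ collider, and its energy dependence is sensitive to particles too heavy to be produced. If the lightest of these has mass $M$, their effects are described by
\be
{\cal L}_{\rm eff}={\cal L}_{\rm SM}+\sum_j C_j{\cal O}_j+\ldots ,
\ee
where the ${\cal O}_j$ have dimension $n=6$ and the dots stand for operators of higher dimension. Kile and Ramsey-Musolf \cite{KRM} showed that three $n=6$ operators containing electrons correct the Standard Model (SM) cross-section by terms that grow as $s/M_Z^2$. Taking one operator at a time, they found that electroweak data allowed corrections of more than 5\% at $\sqrt s=500$ GeV and 20\% at 1 TeV. The $n=6$ analysis has since been extended to all operators \cite{Beneke,Craig}, to global fits \cite{Barklow,deBlasFit} and to one loop \cite{NLO}.

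These studies leave open how large the omitted terms can be. Their form is known to all orders \cite{Bera}, but their coefficients are free. Their size is estimated by power counting \cite{Contino}, or modelled by nuisance parameters with chosen priors \cite{Chang,Assi}. The difficulty is that Higgsstrahlung is inelastic, so heavy particles contribute to it with either sign. They can cancel at $n=6$, leaving no trace at the $Z$ pole, without cancelling at the next order.

Here we show that, under one condition on electric charges, the extent of such a cancellation is itself measured by $n=6$ coefficients. The condition is that no heavy state couples to the same-sign pairs $e^-e^-$, $e^-\phi^-$ or $\phi^-\phi^-$, where $\phi^-$ is the charged Goldstone boson. We call this the {\em same-sign condition}. It holds for $Z'$ and $W'$ bosons, additional Higgs singlets and doublets, type I and type III seesaw fermions, and vector-like leptons with SM charges, in any combination. Our main results are the following.
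\begin{itemize}
\item[(i)] At tree level, the sum of all terms with $n>6$ obeys the two-sided limits (\ref{eq:mainR}) and (\ref{eq:mainL}). Their inputs are the three coefficients of Ref.~\cite{KRM}, two four-electron coefficients, one Higgs coefficient, and lower limits on the heavy masses.
\item[(ii)] For each beam helicity the limits are optimal, for all values of the inputs and at every energy and angle.
\item[(iii)] The same-sign condition cannot be dropped. It excludes four multiplets, and admitting any one of them leaves a helicity amplitude unbounded.
\item[(iv)] Similar limits, Eq.~(\ref{eq:spin}), hold for heavy states of any spin, under high-energy assumptions of the kind used in $n=6$ sum rules.
\end{itemize}

Several ingredients come from earlier work. The link between doubly charged states and the signs of $n=6$ coefficients was found in Refs.~\cite{LRV,FRU}. It has been developed, including for fermionic operators, in Refs.~\cite{GuWang,Bresciani,Guedes}. The tree-level $n=6$ matching is tabulated in Ref.~\cite{Dictionary}. That a leading coefficient can limit all later ones is known for two-point functions \cite{Hhat} and for elastic pion scattering at large $N_c$ \cite{AR,FPRS}, where the absence of exotic states plays the role of our condition. Limits on inelastic coefficients in terms of elastic ones are familiar at $n=8$ \cite{RR,ZZ}, and the use of crossing to control high spins is due to Refs.~\cite{TWZ,CHVD}. To our knowledge, an all-order limit on Higgsstrahlung from $n=6$ data has not been given before.

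Section~\ref{sec:sm} sets up the amplitude and Section~\ref{sec:basis} defines the inputs. Section~\ref{sec:contrib} gives the heavy-particle contributions, and Section~\ref{sec:limits} states and proves the limits. Numerical examples are in Section~\ref{sec:concl}. Three comments fix the scope of the analysis.
\begin{itemize}
\item[(a)] We work at leading order in the Higgs vacuum expectation value $v$ and to all orders in $s/M^2$. That is, we take $v\to0$ at fixed $s$, couplings and heavy masses, which keeps the fastest-growing term at each dimension. The non-growing $n=6$ terms are known \cite{Beneke,Craig} and can be added. The other neglected terms are parametrically smaller than those we bound when $g_*^2v^2\ll s$, where $g_*$ is the largest coupling. We do not bound them.
\item[(b)] We neglect lepton masses and loops of light particles.
\item[(c)] We perform no new fit. The numbers in Section~\ref{sec:concl} are evaluations of our formulas for stated inputs.
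\end{itemize}

\section{Higgsstrahlung in the Standard Model}
\label{sec:sm}

For $v\to0$ the $Z$ boson is longitudinal and can be replaced by the Goldstone field $z$ in $\phi^0=(H+iz)/\sqrt2$ \cite{CG}. For an electron of chirality $\chi=L,R$, write
\be
\label{eq:defF}
{\cal A}\big(e^-_\chi(p_1)e^+(p_2)\to\phi^{0*}(p_3)\phi^0(p_4)\big)
=\bar v(p_2)\gamma_\mu P_\chi u(p_1)\,(p_4-p_3)^\mu\,\big[F^{\rm SM}_\chi+F_\chi(s,t)\big],
\ee
with $t=(p_1-p_3)^2$ and $s+t+u=0$. The factor multiplying the bracket has modulus $2\sqrt{tu}=s\sin\theta$. The $t$ channel is elastic $e^-\phi^0$ scattering, with forward amplitude $2tF_\chi$, and the $u$ channel is elastic $e^-\phi^{0*}$ scattering. We define $F'_L$ in the same way for the final state $\phi^-(p_3)\phi^+(p_4)$.

Exchange of the neutral SM gauge bosons gives
\be
F^{\rm SM}_\chi=-\frac{2g_\chi M_Z^2}{v^2s},\qquad g_R=\sin^2\theta_W,\qquad g_L=\sin^2\theta_W-\tfrac12 .
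\ee
The state $Hz$ is the antisymmetric combination of $\phi^{0*}\phi^0$, and the prefactor in Eq.~(\ref{eq:defF}) is odd under $p_3\leftrightarrow p_4$. The Higgsstrahlung amplitude is therefore
\be
\label{eq:ratio}
\frac{{\cal M}_\chi}{{\cal M}^{\rm SM}_\chi}=1-\frac{v^2}{2g_\chi}\frac{s}{M_Z^2}\,\big[C_\chi+\delta_\chi(s,\theta)\big],
\ee
where
\be
C_\chi=F_\chi(0,0),\qquad \delta_\chi=\tfrac12\big[F_\chi(s,t)+F_\chi(s,u)\big]-C_\chi .
\ee
The term $C_\chi$ reproduces the energy growth found in Ref.~\cite{KRM}. The remainder $\delta_\chi$ is the sum of all terms with $n>6$, and is the quantity we shall limit.

\section{Operator Basis}
\label{sec:basis}

We need three classes of operators from the basis of Ref.~\cite{Warsaw}. All leptons belong to the first generation, and $L$ is the lepton doublet.

\vskip 0.1in
\noindent{\em Class A}. These are the operators ${\cal O}_{VR,ee}$, ${\cal O}_{VL,ee}$ and ${\cal O}_{VL\tau,ee}$ of Ref.~\cite{KRM}:
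\bea
{\cal O}_R&=&i(\bar e_R\gamma^\mu e_R)(\phi^\dag D_\mu\phi)+{\rm h.c.},\nonumber\\
{\cal O}_1&=&i(\bar L\gamma^\mu L)(\phi^\dag D_\mu\phi)+{\rm h.c.},\nonumber\\
{\cal O}_3&=&i(\bar L\gamma^\mu\tau^aL)(\phi^\dag\tau^aD_\mu\phi)+{\rm h.c.}\nonumber
\eea
Their coefficients are determined in electroweak fits. They give
\be
\label{eq:matchA}
F_R(0,0)=C_R,\qquad F_L(0,0)=C_L=C_1+C_3,\qquad F'_L(0,0)=C_1-C_3 .
\ee

\vskip 0.1in
\noindent{\em Class B}. The operators ${\cal O}_{ee}=(\bar e_R\gamma^\mu e_R)^2$ and ${\cal O}_{LL}=(\bar L\gamma^\mu L)^2$ are measured in Bhabha scattering. Write the non-SM Bhabha amplitude for four fields of chirality $\chi$ as $-u\,G_\chi(s,t)$. Then
\be
\label{eq:matchB}
G_\chi(0,0)=4K_\chi,\qquad K_R\equiv-2C_{ee},\qquad K_L\equiv-2C_{LL}.
\ee

\vskip 0.1in
\noindent{\em Class C}. The operators ${\cal O}_{\phi\Box}=(\phi^\dag\phi)\Box(\phi^\dag\phi)$ and ${\cal O}_{\phi D}=|\phi^\dag D_\mu\phi|^2$ enter the non-SM amplitude $U(s,t)$ for $\phi^0\phi^{0*}\to\phi^0\phi^{0*}$. The first contributes $-2(s+t)$, and on shell the second contributes half as much. Hence
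\be
\label{eq:matchC}
U={\rm const}+3K_\phi(s+t)+\ldots,\qquad K_\phi\equiv-\tfrac13\,(2C_{\phi\Box}+C_{\phi D}).
\ee
For $C_{\phi D}=0$ the Higgs couplings are rescaled by $\kappa=1+v^2C_{\phi\Box}$, so that $v^2K_\phi=\frac23(1-\kappa)$.

\vskip 0.1in
Crossing makes both $G_\chi$ and $U$ symmetric under $s\leftrightarrow t$. The limits will depend on the combinations
\be
\label{eq:BP}
B_\chi=\sqrt{K_\chi K_\phi},\quad P_1=B_R+C_R,\quad P_2=2(B_L+C_1-C_3),\quad P_3=3B_L+C_1-3C_3 .
\ee

\section{Contributions to Higgsstrahlung}
\label{sec:contrib}

\subsection{General Considerations}

Consider any renormalizable theory whose light fields are those of the SM, written in the mass basis at $v=0$. A tree diagram for $F$, $G$ or $U$ has at most one propagator. Only vertices with one heavy and two light fields therefore matter. Table~\ref{tab:fields} lists those allowed by gauge invariance, Lorentz invariance and statistics.

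\begin{table}[h]
\caption{Heavy multiplets that couple to each pair of light fields, labelled by SU(2) dimension and hypercharge. Starred multiplets couple to a same-sign pair.}
\label{tab:fields}
\begin{tabular}{l|l}
Pair & Multiplets\\ \hline
$\bar e_Re_R$;\ \ $\bar LL$ & vector ${\bf1}_0$;\ \ vectors ${\bf1}_0$, ${\bf3}_0$\\
$e_Re_R$;\ \ $LL$ & scalar ${\bf1}_{-2}^{\star}$;\ \ scalar ${\bf3}_{-1}^{\star}$\\
$\phi^\dag\phi$ & vectors and scalars ${\bf1}_0$, ${\bf3}_0$\\
$\phi^\dag\phi^\dag$ & vector ${\bf1}_{-1}$, scalar ${\bf3}_{-1}^{\star}$\\
$e_R\phi$;\ \ $e_R\phi^\dag$ & fermion ${\bf2}_{-1/2}$;\ \ fermion ${\bf2}_{-3/2}^{\star}$\\
$L\phi$;\ \ $L\phi^\dag$ & fermions ${\bf1}_0$, ${\bf3}_0$;\ \ fermions ${\bf1}_{-1}$, ${\bf3}_{-1}^{\star}$
\end{tabular}
\end{table}

The same-sign condition sets the starred couplings to zero. We allow any number of the other multiplets and treat their masses and couplings as independent. As in any gauge theory, the vectors couple to currents built from Hermitian generators. These currents are conserved for massless external particles, so the longitudinal part of the vector propagator drops out.

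\subsection{Vectors and Scalars}

Let $i$ label the neutral components of the vectors ${\bf1}_0$ and ${\bf3}_0$, and let $j$ label those of the scalars. For a fixed chirality, their couplings are
\be
\sum_iZ'_{i\mu}\Big[g_{ei}\,\bar e\gamma^\mu P_\chi e+ig_{\phi i}\big(\phi^{0*}\partial^\mu\phi^0-\phi^0\partial^\mu\phi^{0*}\big)\Big]+\sum_j\mu_j\sigma_j|\phi^0|^2 ,
\ee
with real coefficients. The singlet and triplet vectors contribute to $F_\chi$ the respective sums
\be
\label{eq:V}
V_{1,3}(s)=\sum_{i\in{\bf1},{\bf3}}\frac{w_i\,m_i^2}{m_i^2-s},\qquad w_i=-\frac{g_{ei}g_{\phi i}}{m_i^2}.
\ee
The weights $w_i$ can have either sign. The elastic amplitudes are
\bea
\label{eq:G}
G_\chi&=&\sum_i\frac{2g_{ei}^2}{m_i^2-s}+(s\leftrightarrow t),\\
\label{eq:U}
U&=&{\rm const}+\Big[\sum_i\frac{g_{\phi i}^2(t-u)}{m_i^2-s}+\sum_j\frac{\mu_j^2}{m_j^2-s}+(s\leftrightarrow t)\Big].
\eea
Neither has a $u$-channel pole. For $G_\chi$ that channel is $e^-e^-$, and for $U$ it is $\phi^0\phi^0$, the isospin partner of $\phi^+\phi^+$. Comparison with Eqs.~(\ref{eq:matchB}) and (\ref{eq:matchC}) gives
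\be
\label{eq:K}
K_\chi=\sum_i\frac{g_{ei}^2}{m_i^2},\qquad K_\phi=\sum_i\frac{g_{\phi i}^2}{m_i^2}+\sum_j\frac{\mu_j^2}{3m_j^4}.
\ee
Let $w_+$ be the sum of the positive $w_i$, and $-w_-$ the sum of the negative ones. The Cauchy--Schwarz inequality yields
\be
\label{eq:CS}
w_++w_-=\sum_i|w_i|\le B_\chi .
\ee

\subsection{Fermions}

A fermion of mass $m$ with Yukawa coupling $\lambda$ to $e^-\phi^0$ gives the forward amplitude $|\lambda|^2t/(m^2-t)$. It thus adds $\rho\,m^2/(m^2-t)$ to $F_\chi$, with weight $\rho=|\lambda|^2/2m^2\ge0$. A fermion coupled to $e^-\phi^{0*}$ adds $-\rho\,m^2/(m^2-u)$, the sign coming from the prefactor in Eq.~(\ref{eq:defF}). Each type of multiplet therefore supplies a function
\be
\label{eq:f}
f(x)=\sum_k\frac{\rho_k\,m_k^2}{m_k^2-x},\qquad\rho_k\ge0 .
\ee
We call these functions $D$, $N$, $T$ and $S$ for ${\bf2}_{-1/2}$, ${\bf1}_0$, ${\bf3}_0$ and ${\bf1}_{-1}$, respectively.

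The pair $e_L\phi^0$ is pure isospin one, whereas $e_L\phi^+$ has isospin zero or one with equal probability. The triplet vectors couple with opposite signs to $\phi^0$ and $\phi^+$. It follows that
\bea
F_R&=&V_1(s)+D(t),\nonumber\\
\label{eq:F}
F_L&=&V_1(s)+V_3(s)+T(t)-S(u),\\
F'_L&=&V_1(s)-V_3(s)+\tfrac12\big[N(t)+T(t)\big],\nonumber
\eea
where $V_1$ is evaluated with the couplings of the chirality in question.

\section{Limits on the Higher-Dimension Terms}
\label{sec:limits}

\subsection{The Allowed Range}

Suppose that the neutral vectors have masses of at least $M_V>\sqrt s$, and the fermions of at least $M_F$. Define
\be
a(m)=\frac{s}{m^2-s},\qquad b(m)=\frac12\left(\frac{|t|}{m^2+|t|}+\frac{|u|}{m^2+|u|}\right),
\ee
and abbreviate $a=a(M_V)$ and $b=b(M_F)$. Our main result is that, {\em in every theory of Section~\ref{sec:contrib} obeying the same-sign condition, $K_\chi$, $K_\phi$ and $P_{1,2,3}$ are non-negative and}
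\bea
\label{eq:mainR}
-aB_R-bP_1\ \le&\delta_R&\le\ a\min\big(B_R,\tfrac12P_1\big),\\
\label{eq:mainL}
-a\min\big(B_L,\tfrac12P_3\big)-bP_2\ \le&\delta_L&\le\ aB_L+bP_3 .
\eea

The signs of $K_\chi$ and $K_\phi$ are given by Eq.~(\ref{eq:K}). To prove the rest, evaluate $F_R$, $2F'_L$ and $2F'_L-F_L$ at $s=t=0$. In these three combinations every fermion enters with a positive sign:
\bea
C_R&=&V_1(0)+D(0),\nonumber\\
\label{eq:three}
2(C_1-C_3)&=&2V_1(0)-2V_3(0)+N(0)+T(0),\\
C_1-3C_3&=&V_1(0)-3V_3(0)+N(0)+S(0).\nonumber
\eea
The vector term equals $w_+-w_-$ in the first line. It is at least $-2(w_++w_-)$ in the second and at least $-w_--3w_+$ in the third. Add $B_R$, $2B_L$ and $3B_L$ to the three lines and use Eq.~(\ref{eq:CS}). The result is
\be
\label{eq:P}
P_1\ge2w_++D(0),\qquad P_2\ge T(0),\qquad P_3\ge2w_-+S(0),
\ee
where $w_+$ refers to $\chi=R$ and $w_-$ to $\chi=L$. In particular $P_{1,2,3}\ge0$.

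Next, Eq.~(\ref{eq:F}) gives the remainders exactly:
\bea
\delta_R&=&\sum_iw_i\,a(m_i)-\sum_{k\in D}\rho_k\,b(m_k),\nonumber\\
\label{eq:delta}
\delta_L&=&\sum_iw_i\,a(m_i)-\sum_{k\in T}\rho_k\,b(m_k)+\sum_{k\in S}\rho_k\,b(m_k).
\eea
Both $a(m)$ and $b(m)$ are positive and decrease with $m$. Therefore
\be
-aw_--bD(0)\le\delta_R\le aw_+,\qquad -aw_--bT(0)\le\delta_L\le aw_++bS(0).
\ee
Inserting Eqs.~(\ref{eq:CS}) and (\ref{eq:P}) proves Eqs.~(\ref{eq:mainR}) and (\ref{eq:mainL}).

\subsection{Optimality}

Fix the inputs for one chirality, $(C_R,K_R,K_\phi)$ or $(C_1,C_3,K_L,K_\phi)$, subject only to the sign conditions just proved. Table~\ref{tab:extremal} gives a spectrum of at most four multiplets for each endpoint.

\begin{table}[h]
\caption{Spectra that reach the four endpoints. The entries are the weights $w_i$ or $\rho_k$. A weight in square brackets belongs to a particle of large mass $M'$, and the other particles have mass $M_V$ or $M_F$. Here $q_R=\min(B_R,P_1/2)$ and $q_L=\min(B_L,P_3/2)$.}
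\label{tab:extremal}
\begin{tabular}{l|cc|ccc}
Endpoint & $V_1$ & $V_3$ & $D$ & $T$ & $S$\\ \hline
$\delta_R$ lower & $-B_R$ & & $P_1$ & & \\
$\delta_R$ upper & $q_R$, $[q_R-B_R]$ & & $[P_1-2q_R]$ & & \\
$\delta_L$ lower & $-q_L$ & $[B_L-q_L]$ & & $P_2$ & $[P_3-2q_L]$\\
$\delta_L$ upper & & $B_L$ & & $[P_2]$ & $P_3$
\end{tabular}
\end{table}

In each row the fermion weights are non-negative, Eq.~(\ref{eq:three}) holds, and $\sum_i|w_i|=B_\chi$. The choice
\be
\frac{g_{ei}^2}{m_i^2}=K_\chi\frac{|w_i|}{B_\chi},\qquad \frac{g_{\phi i}^2}{m_i^2}=K_\phi\frac{|w_i|}{B_\chi}
\ee
then reproduces $K_\chi$ and $K_\phi$.\footnote{If $B_\chi=0$, a non-zero $K_\chi$ or $K_\phi$ is supplied by a vector coupled to one current only.} By Eq.~(\ref{eq:delta}), the first row attains its endpoint. The other three approach theirs up to terms of order $s/M'^2$ as $M'\to\infty$ at fixed weights. Each spectrum does so at all angles and all $s<M_V^2$ at once.

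Intermediate values are obtained by joining two spectra, with their squared couplings multiplied by $\eta$ and $1-\eta$. Thus Eqs.~(\ref{eq:mainR}) and (\ref{eq:mainL}) give exactly the closure of the allowed range.

The range does not shrink if one also imposes $C_{\phi D}=0$. A vector ${\bf1}_0$ contributes negatively to $C_{\phi D}$, a vector ${\bf3}_0$ does not contribute, and a vector ${\bf1}_{-1}$ contributes positively \cite{Dictionary}. The last affects none of $F$, $G$ and $U$, so it can be added to cancel the first.

\subsection{Doubly Charged States}

Take $C_R=C_1=C_3=0$ and any positive $K_\chi$ and $K_\phi$. Each of the four starred multiplets then allows an arbitrarily large remainder at fixed inputs and fixed masses $m\ne m'$.

\vskip 0.1in
\noindent{\em Fermion ${\bf2}_{-3/2}$}. It adds $-\rho\,m^2/(m^2-u)$ to $F_R$. A ${\bf2}_{-1/2}$ of the same weight and mass $m'$ restores $C_R$. Together they shift $\delta_R$ by $\rho\,[b(m)-b(m')]$, and $\rho$ is arbitrary. A cancellation of this kind is used in Ref.~\cite{Agashe} to protect $Z$ couplings.

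\vskip 0.1in
\noindent{\em Fermion ${\bf3}_{-1}$}. It adds $-\rho\,m^2/(m^2-u)$ to $F'_L$, and half as much to $F_L$. Fermions of mass $m'$ with $T(0)=\rho/2$ and $N(0)=3\rho/2$ restore $C_1$ and $C_3$. The shift in $\delta_L$ is $\frac12\rho\,[b(m)-b(m')]$.

\vskip 0.1in
\noindent{\em Scalars ${\bf1}_{-2}$ and ${\bf3}_{-1}$}. These add a $u$-channel pole to $G_\chi$ or $U$. The term it adds to the elastic amplitude at $n=6$ is a positive multiple of $u=-(s+t)$, so it lowers $K_\chi$ or $K_\phi$. This can offset arbitrarily large vector couplings in Eq.~(\ref{eq:K}). Two singlet vectors with weights $\pm w$ then give $\delta_\chi=w\,[a(m)-a(m')]$, with $w$ arbitrary.

\subsection{States of Arbitrary Spin}

We now drop renormalizability and allow heavy states of any spin, including continua, for which the sums below are integrals. We assume SU(2)$\times$U(1) invariance, crossing, and the following.
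\begin{enumerate}
\item The functions $F$, $G$ and $U$ are analytic apart from singularities at $s$, $t$ or $u\ge M^2$. There are none in the same-sign channels or their isospin partners.
\item The singularities have convergent, unitary partial-wave expansions. In the channel with invariant $x$, a state of mass $m$ and spin $J$ gives the amplitude $\alpha\to\beta$ a pole $m^4\gamma_\alpha\gamma_\beta^*\,d^J_{\lambda_\alpha\lambda_\beta}(\theta)/(m^2-x)$.
\item Some set ${\cal V}$ of spin-one states, possibly empty, contributes to $F$ and $G$ as in Eqs.~(\ref{eq:V}) and (\ref{eq:G}). Let $\hat F$ and $\hat G$ be what remains. At complex infinity, $\hat F\to0$ for fixed $0\le s<M^2$; $\hat F/s\to0$ for $t=0$ or $u=0$; and $\hat G\to0$ for fixed $t$ near zero.
\item At complex infinity, $U(s,0)/s$ tends to a non-negative constant.
\end{enumerate}
The last two assumptions are stronger than the Froissart bound, as is usual for $n=6$ sum rules \cite{GuWang,Guedes}. They hold in the theories of Section~\ref{sec:contrib}, and they also admit Regge exchange with spin below one. With $M_V=M_F=M$, we shall show that
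\bea
-3aB_R-bC_R\ \le&\delta_R&\le\ 3aB_R,\nonumber\\
\label{eq:spin}
-9aB_L-2b(C_1-C_3)\ \le&\delta_L&\le\ 6aB_L+b(C_1-3C_3).
\eea
We do not claim that these constants are optimal.

We use the standard expressions in terms of Jacobi polynomials,
\be
d^J_{11}=\cos^2\tfrac\theta2\,P^{(0,2)}_{J-1}(\cos\theta),\qquad d^J_{\frac12\frac12}=\cos\tfrac\theta2\,P^{(0,1)}_{J-1/2}(\cos\theta),
\ee
and the limit $|d^J_{10}/\sin\theta|\to\frac12\sqrt{J(J+1)}$ at $\theta=0$ and $\pi$. The polynomial
\be
\label{eq:jacobi}
P_\ell^{(0,\beta)}(1+2y)=1+\ell(\ell+\beta+1)\,y+\ldots
\ee
has non-negative coefficients in $y$, and $P^{(0,1)}_\ell(-1)=(-1)^\ell(\ell+1)$.

\vskip 0.1in
\noindent{\em Elastic amplitudes}. Let a prime denote a sum over states outside ${\cal V}$. The fixed-$t$ dispersion relation for $\hat G$ is
\be
\hat G(s,t)={\sum}'\,|\gamma_e|^2\,\frac{m^2\,P^{(0,2)}_{J-1}(1+2t/m^2)}{m^2-s}.
\ee
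Its value at the origin defines $4\hat K_e=\sum'|\gamma_e|^2$. Its $s$ derivative there is $\sum'|\gamma_e|^2/m^2$, and its $t$ derivative is $\sum'|\gamma_e|^2[J(J+1)-2]/m^2$. Crossing makes them equal, so
\be
\label{eq:null}
{\sum}'\,|\gamma_e|^2\,\frac{J(J+1)}{m^2}=3\,{\sum}'\,\frac{|\gamma_e|^2}{m^2}\le\frac{12\hat K_e}{M^2}.
\ee

The once-subtracted relation for $U(s,0)$ gives $\sum|\gamma_\phi|^2\le3K_\phi$. This sum includes ${\cal V}$, where $|\gamma_\phi|^2=g_\phi^2/m^2$. Define
\be
3\hat K_\phi={\sum}'|\gamma_\phi|^2,\qquad \hat B^2=\hat K_e\hat K_\phi,\qquad B_{\cal V}^2=(K_\chi-\hat K_e)(K_\phi-\hat K_\phi).
\ee
Then $\sum_{\cal V}g_e^2/m^2=K_\chi-\hat K_e$ and $\sum_{\cal V}g_\phi^2/m^2\le3(K_\phi-\hat K_\phi)$. The Cauchy--Schwarz inequality gives
\be
\label{eq:split}
\sum_{\cal V}|w_i|\le\sqrt3\,B_{\cal V},\qquad B_{\cal V}+\hat B\le B_\chi .
\ee

\vskip 0.1in
\noindent{\em The $s$ channel}. Consider the dispersion relation for $\hat F$ along $t=0$ or $u=0$, subtracted at the origin. The moduli of its $s$-channel terms add up to
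\be
X=\frac12\,{\sum}'\,|\gamma_e\gamma_\phi|\sqrt{J(J+1)}\;\frac{s}{m^2-s}.
\ee
Since $s/(m^2-s)\le aM/m$, the Cauchy--Schwarz inequality and Eq.~(\ref{eq:null}) give
\be
\label{eq:X}
X\le\frac a2\,\sqrt{12\hat K_e}\,\sqrt{3\hat K_\phi}=3a\hat B .
\ee

\vskip 0.1in
\noindent{\em The crossed channels}. The unsubtracted relation at fixed $s$ shows that Eq.~(\ref{eq:F}) still holds, with each function (\ref{eq:f}) replaced by
\be
f(s,x)=\sum\rho\,\frac{m^2\,P^{(0,1)}_\ell(1+2s/m^2)}{m^2-x},\qquad\rho\ge0,\quad\ell=J-\tfrac12 .
\ee
Write $f_0=f(0,0)$ and $\Delta f=f(s,0)-f_0$. By Eq.~(\ref{eq:jacobi}), $\Delta f\ge0$ and, in the physical region,
\be
\label{eq:sandwich}
-bf_0\ \le\ \tfrac12\big[f(s,t)+f(s,u)\big]-f_0\ \le\ \Delta f .
\ee
The functions $\hat F_R=D$ and $2\hat F'_L=N+T$ have no $u$-channel singularities. Their dispersion relations at $t=0$ therefore give $\Delta D\le X$ and $\Delta T\le2X$.

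To bound $\Delta S$, apply the relation at $u=0$ to $2\hat F'_L-\hat F_L=N(s,t)+S(s,u)$. In the $s$ channel, singlets enter with factor $1$ and triplets with factor $-3$, so this channel gives at most $3X$. With $y=s/m^2$, the $t$ channel gives $-\sum_N\rho\,(-1)^\ell(\ell+1)\,y/(1+y)$. The two add up to $N(s,-s)-N_0+\Delta S$. Hence
\be
\Delta S+\sum_N\frac{\rho}{1+y}\Big[P^{(0,1)}_\ell(1+2y)-1-y+(-1)^\ell(\ell+1)\,y\Big]\le3X .
\ee
The bracket vanishes for $\ell=0$. For $\ell\ge1$ it is at least $(\ell-1)(\ell+2)\,y\ge0$, by Eq.~(\ref{eq:jacobi}). Thus $\Delta S\le3X$.

\vskip 0.1in
\noindent{\em Combining the bounds}. Equations~(\ref{eq:three}) and (\ref{eq:split}) give
\be
D_0\le C_R+\sqrt3B_{\cal V},\quad T_0\le2(C_1-C_3)+2\sqrt3B_{\cal V},\quad S_0\le C_1-3C_3+3\sqrt3B_{\cal V}.
\ee
The states in ${\cal V}$ contribute at most $\sqrt3\,aB_{\cal V}$ to $|\delta_\chi|$. Equations~(\ref{eq:X}) and (\ref{eq:sandwich}) then give
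\bea
\delta_R&\le&\sqrt3\,aB_{\cal V}+3a\hat B,\nonumber\\
-\delta_R&\le&\sqrt3\,(a+b)B_{\cal V}+bC_R,\nonumber\\
\delta_L&\le&\sqrt3\,(a+3b)B_{\cal V}+6a\hat B+b(C_1-3C_3),\nonumber\\
-\delta_L&\le&\sqrt3\,(a+2b)B_{\cal V}+9a\hat B+2b(C_1-C_3).
\eea
By concavity, $b$ is largest at $\theta=90^\circ$, where it equals $s/(2M^2+s)\le a/2$. Together with $B_{\cal V}+\hat B\le B_\chi$, this proves Eq.~(\ref{eq:spin}).

\section{Discussion and Conclusions}
\label{sec:concl}

To illustrate Eqs.~(\ref{eq:mainR}) and (\ref{eq:mainL}), set $C_R=C_1=C_3=0$, so that an $n=6$ analysis predicts no energy-growing correction. As a benchmark take $v^2K_\chi\le2\times10^{-4}$ and $v^2K_\phi\le5\times10^{-3}$, which give $v^2B_\chi\le10^{-3}$. These values correspond to a contact-interaction scale $\sqrt{4\pi/K_\chi}$ of about 60 TeV and to $1-\kappa\le0.75\%$, of the order projected for a linear collider \cite{Rizzo,Barklow}. Table~\ref{tab:numbers} gives the range of the squared ratio (\ref{eq:ratio}) at $\theta=90^\circ$. The range is widest there, so it also limits the total cross-section.

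\begin{table}[h]
\caption{Allowed change in the Higgsstrahlung cross-section, in percent, from all terms with $n>6$. The inputs are $C_R=C_1=C_3=0$, $v^2B_\chi=10^{-3}$, $\sin^2\theta_W=0.231$ and $M_V=M_F=M$. The polarized ranges are optimal at $\theta=90^\circ$. The last column is their average with weights $g_\chi^2$, which is an outer limit.}
\label{tab:numbers}
\begin{tabular}{cc|ccc}
$\sqrt s$ & $M$ & $e^-_R$ & $e^-_L$ & Unpolarized\\ \hline
500 GeV & 2 TeV & $[-0.4,\,+1.3]$ & $[-1.4,\,+1.8]$ & $[-1.0,\,+1.6]$\\
1 TeV & 4 TeV & $[-1.7,\,+5.1]$ & $[-5.6,\,+7.2]$ & $[-4.0,\,+6.3]$\\
1 TeV & 2 TeV & $[-8.5,\,+24]$ & $[-23,\,+32]$ & $[-17,\,+29]$
\end{tabular}
\end{table}

The last row shows that limits on the Class A coefficients alone are not a ceiling on the effect. The $+24\%$ entry is attained by the first spectrum of Table~\ref{tab:extremal}, with all couplings below $0.6$. Present data give a much wider range. The LEP contact scale of about 8 TeV \cite{LEP} and Higgs couplings known to about 10\% \cite{ATLAS} imply only $v^2B_\chi\lesssim0.03$. Bhabha and Higgs-coupling measurements at the new collider are therefore what make the extrapolation from the $Z$ pole reliable.

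With those measurements, the limits are much stronger than power counting. Write the $n=8$ term as $\delta_\chi=c_\chi s/M^4$. For vanishing Class A coefficients, Eqs.~(\ref{eq:mainR}) and (\ref{eq:mainL}) give
\be
-\tfrac32B_RM^2\le c_R\le\tfrac12B_RM^2,\qquad -2B_LM^2\le c_L\le\tfrac52B_LM^2 .
\ee
For the benchmark with $M=2$ TeV this is $|c_\chi|\le0.17$, whereas dimensional analysis would admit values of $4\pi$ or more.

The limits can also be inverted. Since $b\le a/2$, they imply $|\delta_\chi|\le aQ_\chi$, where $Q_R=B_R+P_1/2$ and $Q_L=B_L+\max(P_2,P_3)/2$. A measured remainder therefore bounds the lightest mass from above, whatever the couplings:
\be
M^2\le s\,\big(1+Q_\chi/|\delta_\chi|\big).
\ee
For the benchmark, consider a 5\% excess over the $n=6$ prediction with left-handed electrons at 1 TeV. Any explanation within the theories of Section~\ref{sec:contrib} would need either a neutral vector or a lepton lighter than 4.9 TeV, or a doubly charged particle.

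In summary, the same-sign condition turns the $n=6$ relation between electroweak data and Higgsstrahlung into a two-sided prediction valid to all orders in $s/M^2$. For tree-level exchange of particles with spin up to one, that prediction is optimal. Two problems remain open: the optimal constants for arbitrary spin, and the corrections at finite $v$, which involve couplings among the heavy particles.

\end{document}
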